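\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage{cite}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\s}{\operatorname{sign}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}

\title{Exact controllability to trajectories for multidimensional scalar
conservation laws: a proof without boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Donadello and Perrollaz on exact
controllability to trajectories for entropy solutions of scalar conservation
laws in several space dimensions. It uses only Kruzhkov's classical results and
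monotone convergence. The control time is unchanged, and neither the
non-degeneracy of the flux nor any regularity of the domain is needed.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

This note concerns the scalar conservation law
\begin{equation}\label{eq:claw}
  \partial_t u+\Div_x\left(f(u)\right)=0,\qquad t>0,\quad x\in\Omega,
\end{equation}
on a nonempty open set $\Omega\subset\R^d$, $d\geq1$, with flux
$f\in\mathcal C^1(\R;\R^d)$.

Given a state $u_0$, an entropy solution $v$ and two times $T_1$, $T_2$, the
problem of controllability to trajectories asks for an entropy solution $u$ of
\eqref{eq:claw} such that
\begin{equation}\label{eq:problem}
  u(0,\cdot)=u_0,\qquad u(T_1,\cdot)=v(T_2,\cdot)\qquad\text{in }\Omega.
\end{equation}
The control acts on the whole of $\partial\Omega$, so no boundary condition is
imposed on $u$.

In one space dimension such questions have been studied through generalized
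characteristics, starting with Ancona and Marson, \cite{AM}, through the return
method, \cite{H}, and through vanishing viscosity, \cite{GG,L}. See \cite{AN}
for controls acting also in the source term, and \cite{BCH} for recent results
on boundary stabilization.

In several dimensions Donadello and Perrollaz, \cite{DP}, solved
\eqref{eq:problem} under a \emph{replacement condition}, which makes all
characteristics cross $\Omega$ in a common direction within a fixed time. They
use the boundary values of $v$ as a control, and show with a family of Lyapunov
functionals that the initial state is forgotten. This rests on Vasseur's strong
trace theorem, \cite{V}, which accounts for their assumptions that $f$ is non
degenerate and $\partial\Omega$ is smooth. It also rests on the existence and
comparison theorems of Ammar, Carrillo and Wittbold, \cite{ACW}, for the initial
boundary value problem with $L^\infty$ data. We know of no other proof in the
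literature.

We show that these three theorems can be dispensed with. Let a hyperplane sweep
across $\Omega$ no faster than the characteristics. We solve the Cauchy problem
in $\R^d$ and, at closely spaced times, overwrite the solution by the target
trajectory in the part of $\Omega$ already swept. Away from $\partial\Omega$
this changes nothing, because the two functions already agree there. Thus the
result is an \emph{exact} solution on any given compact subset of $\Omega$ once
the time step is small. To pass to the limit we split the overwriting into a
maximum and a minimum, each with its own time step. The approximations are then
monotone in each step, and no compactness argument is required.

The ingredients have precedents. The propagation estimate is a form of
Kruzhkov's cone estimate, \cite{K}, see \cite{P} and \cite[Proposition A.1]{S}
for anisotropic versions, and it uses the replacement condition through the same
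averaging identity as \cite{DP}. Mitrovi\'c and Novak, \cite{MN}, impose boundary
data by resetting the exterior values at each step of the transport-collapse
scheme. Alternating a semigroup with a maximum on dyadic grids is classical in
optimal stopping, \cite{Sh}. Replacing compactness by monotonicity in two
parameters, one for each sign, is a device we borrow from \cite{AW,ACW}. Our
contribution is to combine these ideas behind a moving hyperplane, where the
corrections vanish in the interior and the boundary never has to be examined.

\section{Preliminary definitions and notations}
\label{sec:preliminaries}

We write $\langle\cdot|\cdot\rangle$ for the scalar product of $\R^d$,
$a^+=\max(a,0)$, and $u(t)$ for $u(t,\cdot)$. Equalities and inequalities between
functions of $x$ hold almost everywhere. Kruzhkov's entropy flux is the
continuous function
\[
  q(a,b):=\s(a-b)\left(f(a)-f(b)\right).
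\]

\begin{definition}\label{def:entropy}
A function $u\in L^\infty((0,+\infty)\times\Omega)$ is an entropy solution of
\eqref{eq:claw} with initial datum $u_0\in L^\infty(\Omega)$ if
\begin{equation}\label{eq:entropy}
  \int_0^{+\infty}\!\!\int_\Omega
  \Big(|u-k|\,\partial_t\phi+\langle q(u,k)|\nabla\phi\rangle\Big)\,dx\,dt
  +\int_\Omega|u_0-k|\,\phi(0,x)\,dx\geq0
\end{equation}
for all $k\in\R$ and all non negative
$\phi\in\mathcal C^1_c([0,+\infty)\times\Omega)$. An entropy solution in
$(a,b)\times\Omega$, with no datum specified, is a bounded function satisfying
the same inequality, without the last term, for all non negative
$\phi\in\mathcal C^1_c((a,b)\times\Omega)$.
\end{definition}

The geometric hypothesis is that of \cite{DP}.

\begin{definition}
Let $I\subset\R$ be a compact interval. The triple $(f,\Omega,I)$ satisfies the
replacement condition in time $\mathfrak t$ if there are $w\in\R^d$ and $c>0$
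such that
\[
  \langle f'(z)|w\rangle\geq c\quad\text{for all }z\in I,\qquad
  L:=\sup_{x\in\Omega}\langle w|x\rangle-\inf_{x\in\Omega}\langle w|x\rangle
  <+\infty,\qquad \mathfrak t=\frac Lc .
\]
\end{definition}

\begin{thm}\label{th:main}
Assume that $(f,\Omega,I)$ satisfies the replacement condition in time
$\mathfrak t$. Let $u_0\in L^\infty(\Omega)$, and let
$v\in\mathcal C^0((0,+\infty);L^1_\loc(\Omega))$ be an entropy solution in
$(0,+\infty)\times\Omega$, both with values in $I$.

Then for all $T_1,T_2\geq\mathfrak t$ there is an entropy solution $u$ of
\eqref{eq:claw}, with values in $I$ and initial datum $u_0$, such that
\[
  u(T_1,x)=v(T_2,x)\qquad\text{for almost every }x\in\Omega.
\]
\end{thm}

\begin{remark}
This contains \cite[Theorem 1]{DP}, where in addition $f$ is non degenerate,
$\partial\Omega$ is smooth and $v$ is continuous in $L^1(\Omega)$. The final
condition holds in a strong sense: on each compact subset of $\Omega$, our
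solution coincides with $v(t+T_2-T_1)$ for all $t$ in a neighbourhood of $T_1$.
\end{remark}

\begin{remark}
Under the additional hypotheses of \cite{DP}, the solution $u$ has a boundary
trace by \cite{V}, which can be read as the control. This interpretation plays no
role in the proof. Our control comes from a limit, and need not be the explicit
one used in \cite{DP}.
\end{remark}

\section{The Cauchy problem and entropy solutions}
\label{sec:cauchy}

We use two results of Kruzhkov, \cite{K}, see also \cite[Chapter 6]{D}, and
nothing else from the literature. Both hold for any
$f\in\mathcal C^1(\R;\R^d)$.

\begin{thm}\label{th:cauchy}
For $g\in L^\infty(\R^d)$, equation \eqref{eq:claw} in the whole space has a
unique entropy solution $t\mapsto S_tg$ with initial datum $g$. It belongs to
$\mathcal C^0([0,+\infty);L^1_\loc(\R^d))$, with $S_0g=g$. The maps $S_t$ form a
semigroup, and $g_1\leq g_2$ implies $S_tg_1\leq S_tg_2$.
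\end{thm}

Since constants are solutions, $S_t$ preserves the set of functions with values
in $I$.

\begin{thm}\label{th:kato}
If $u$ and $v$ are entropy solutions in $(a,b)\times\Omega$, then for every non
negative $\phi\in\mathcal C^1_c((a,b)\times\Omega)$
\begin{equation}\label{eq:kato}
  \int_a^b\!\!\int_\Omega
  \Big(|u-v|\,\partial_t\phi+\langle q(u,v)|\nabla\phi\rangle\Big)\,dx\,dt\geq0.
\end{equation}
\end{thm}

This is the inequality obtained by doubling the variables in the proof of
\cite[Theorem 1]{K}. That argument takes place in an arbitrarily small
neighbourhood of the support of $\phi$, so it applies in any open set. By
mollification, \eqref{eq:kato} extends to non negative Lipschitz functions $\phi$
with compact support in $(a,b)\times\Omega$.

\section{Proof of the main result}
\label{sec:proof}

\begin{lemma}\label{lem:propagation}
Let $u,v\in\mathcal C^0([a,b];L^1_\loc(\Omega))$ be entropy solutions in
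$(a,b)\times\Omega$ with values in $I$. Let $\psi\geq0$ be a Lipschitz function
with compact support in $[a,b]\times\Omega$ such that, almost everywhere,
\begin{equation}\label{eq:weight}
  \partial_t\psi+\langle f'(z)|\nabla\psi\rangle\leq0\qquad\text{for all }z\in I.
\end{equation}
Then $E(t):=\int_\Omega|u(t)-v(t)|\,\psi(t)\,dx$ is non increasing on $[a,b]$.
\end{lemma}

\begin{proof}
We have $q(u,v)=|u-v|\int_0^1f'(v+\lambda(u-v))\,d\lambda$, so
\eqref{eq:weight} gives
$|u-v|\,\partial_t\psi+\langle q(u,v)|\nabla\psi\rangle\leq0$. Taking
$\phi=\theta(t)\psi$ in \eqref{eq:kato} we get $\int_a^b\theta'E\,dt\geq0$ for
all non negative $\theta\in\mathcal C^1_c((a,b))$. Since $E$ is continuous, it is
non increasing.
\end{proof}

From now on the hypotheses of Theorem~\ref{th:main} are in force. Set
$t_0:=T_1-\mathfrak t\geq0$ and
\[
  \tau(x):=t_0+\frac1c\Big(\langle w|x\rangle-\inf_{y\in\Omega}\langle w|y\rangle\Big),
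  \qquad D_t:=\{x\in\Omega:\ \tau(x)<t\}.
\]
Thus $D_t$ is the region swept by time $t$. As $\Omega$ is open and $w\neq0$, we
have $t_0<\tau<T_1$ in $\Omega$. Hence $D_t=\emptyset$ for $t\leq t_0$, and
$D_{T_1}=\Omega$. The shifted target
\[
  V(t):=v(t+T_2-T_1)
\]
is defined for all $t>t_0$, because $T_2\geq\mathfrak t$.

Extend $u_0$ to $\R^d$ by a constant in $I$. For integers $m,n\geq0$ we define
$u_{m,n}(t)\in L^\infty(\R^d;I)$, $t\geq0$, as follows. It starts from $u_0$ and
evolves by the semigroup $S$, except for the following corrections, made in this
order when both are due:
\begin{itemize}
\item[(i)] when $t$ is a positive multiple of $2^{-m}$, the current state $g$ is
replaced on $D_t$ by $\max(g,V(t))$;
\item[(ii)] when $t$ is a positive multiple of $2^{-n}$, the current state $g$ is
replaced on $D_t$ by $\min(g,V(t))$.
\end{itemize}
We write $u_{m,n}(t-)$ for the state before the corrections at time $t$, if there
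are any, and $u_{m,n}(t)$ for the state after them.

The semigroup and both corrections preserve order. Increasing $m$ only inserts
more corrections (i), which raise the state, and increasing $n$ only inserts more
corrections (ii), which lower it. By induction over the correction times,
\begin{equation}\label{eq:monotone}
  u_{m,n+1}(t)\leq u_{m,n}(t)\leq u_{m+1,n}(t)\qquad\text{for all }t\geq0.
\end{equation}

\begin{proposition}\label{prop:interior}
Let $K\subset\Omega$ be compact. If $\min(m,n)$ is large enough, then for all
$t>0$
\[
  u_{m,n}(t-)=u_{m,n}(t)=V(t)\qquad\text{on }K\cap D_t .
\]
\end{proposition}

\begin{proof}
Let $M:=\max_I|f'|$ and choose $\delta>0$ with
$\{x:\dist(x,K)\leq\delta\}\subset\Omega$. Suppose that $h:=2^{-\min(m,n)}$
satisfies
\[
  Mh<\delta,\qquad t_0+h<\min_K\tau .
\]
Fix $t$ with $K\cap D_t\neq\emptyset$, so that $t>t_0+h$. Let $s$ be the multiple
of $h$ in $[t-h,t)$. Then $s>t_0\geq0$, both corrections are made at time $s$,
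and therefore $u_{m,n}(s)=V(s)$ on $D_s$.

For $r\in[s,t]$ put
\[
  \psi(r,x):=\big(r-\tau(x)\big)^+\,\big(\delta-\dist(x,K)-M(r-s)\big)^+,\qquad
  E(r):=\int_\Omega|u_{m,n}(r)-V(r)|\,\psi(r)\,dx .
\]
The first factor of $\psi$ satisfies \eqref{eq:weight} because
$\langle f'(z)|w\rangle\geq c$, and the second because $|f'(z)|\leq M$. Both are
non negative, so $\psi$ satisfies \eqref{eq:weight} too. It is Lipschitz, with
compact support in $[s,t]\times\Omega$.

By Lemma~\ref{lem:propagation}, $E$ does not increase between correction times.
Nor does it increase at a correction, which at each point either keeps the
current value or replaces it by that of $V$. Moreover $E(s)=0$, since $\psi(s)$
vanishes outside $D_s$. Hence $E(t-)=E(t)=0$. Finally $\psi(t)>0$ on $K\cap D_t$,
because $M(t-s)\leq Mh<\delta$.
\end{proof}

It remains to take the limit.

\begin{proof}[Proof of Theorem~\ref{th:main}]
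By \eqref{eq:monotone} and the boundedness of $I$, the iterated limit
\[
  u(t):=\lim_{n\to\infty}\ \lim_{m\to\infty}u_{m,n}(t)
\]
exists for every $t\geq0$, the inner limit being non decreasing and the outer one
non increasing. By dominated convergence, both limits also hold in $L^1_\loc$ in
space and time. Clearly $u$ takes values in $I$ and $u(0)=u_0$.

Let $K\subset\Omega$ be compact and let $\min(m,n)$ be large. The corrections
never act outside $D_t$, and by Proposition~\ref{prop:interior} they change
nothing on $K\cap D_t$. So $u_{m,n}\in\mathcal C^0([0,+\infty);L^1(K))$. Take a
non negative test function $\phi$ supported in $[0,+\infty)\times K$. On an
interval $(a,b)$ between consecutive correction times, or between $0$ and the
first one, $u_{m,n}$ is an entropy solution, so for all $k\in\R$
\[
  \int_a^b\!\!\int_\Omega\Big(|u_{m,n}-k|\,\partial_t\phi
  +\langle q(u_{m,n},k)|\nabla\phi\rangle\Big)\,dx\,dt
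  \geq\Big[\int_\Omega|u_{m,n}(t)-k|\,\phi(t)\,dx\Big]_{t=a}^{t=b}.
\]
The right-hand sides telescope, and summing shows that $u_{m,n}$ satisfies
\eqref{eq:entropy} for this $\phi$. Letting $m\to\infty$ and then $n\to\infty$,
so does $u$. As $K$ is arbitrary, the restriction of $u$ to $\Omega$ is an
entropy solution with initial datum $u_0$.

The same limits in Proposition~\ref{prop:interior} give $u(t)=V(t)$ on $D_t$ for
every $t$. In particular $u(t)=V(t)$ on $K$ for all $t>\max_K\tau$, and
$\max_K\tau<T_1$. Therefore
\[
  u(T_1)=V(T_1)=v(T_2)\qquad\text{almost everywhere in }\Omega.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACW} K.~Ammar, J.~Carrillo and P.~Wittbold, Scalar conservation laws
with general boundary condition and continuous flux function,
\emph{J. Differential Equations} 228 (2006), 111--139.

\bibitem{AW} K.~Ammar and P.~Wittbold, Existence of renormalized solutions of
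degenerate elliptic-parabolic problems, \emph{Proc. Roy. Soc. Edinburgh Sect. A}
133 (2003), 477--496.

\bibitem{AM} F.~Ancona and A.~Marson, On the attainable set for scalar nonlinear
conservation laws with boundary control, \emph{SIAM J. Control Optim.} 36 (1998),
290--312.

\bibitem{AN} F.~Ancona and K.~T.~Nguyen, On the global controllability of scalar
conservation laws with boundary and source controls, \emph{SIAM J. Control
Optim.} 59 (2021), 4314--4338.

\bibitem{BCH} G.~Bastin, J.-M.~Coron and A.~Hayat, Global boundary stabilization
of 1d systems of scalar conservation laws, arXiv:2604.05054.

\bibitem{D} C.~M.~Dafermos, \emph{Hyperbolic Conservation Laws in Continuum
Physics}, 4th ed., Springer, 2016.

\bibitem{DP} C.~Donadello and V.~Perrollaz, Exact controllability to trajectories
for entropy solutions to scalar conservation laws in several space dimensions,
\emph{C. R. Math. Acad. Sci. Paris} 357 (2019), 263--271; arXiv:1903.07430.

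\bibitem{GG} O.~Glass and S.~Guerrero, On the uniform controllability of the
Burgers equation, \emph{SIAM J. Control Optim.} 46 (2007), 1211--1238.

\bibitem{H} T.~Horsin, On the controllability of the Burgers equation,
\emph{ESAIM Control Optim. Calc. Var.} 3 (1998), 83--95.

\bibitem{K} S.~N.~Kruzhkov, First order quasilinear equations in several
independent variables, \emph{Math. USSR-Sb.} 10 (1970), 217--243.

\bibitem{L} M.~L\'eautaud, Uniform controllability of scalar conservation laws in
the vanishing viscosity limit, \emph{SIAM J. Control Optim.} 50 (2012),
1661--1699.

\bibitem{MN} D.~Mitrovi\'c and A.~Novak, Transport-collapse scheme for scalar
conservation laws -- initial and boundary value problems, arXiv:1508.01312.

\bibitem{P} N.~Pogodaev, Estimates of the domain of dependence for scalar
conservation laws, arXiv:1707.07456.

\bibitem{S} D.~Serre, Asymptotic stability of scalar multi-D inviscid shock
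waves, arXiv:2103.09615.

\bibitem{Sh} A.~N.~Shiryaev, \emph{Optimal Stopping Rules}, Springer, 1978.

\bibitem{V} A.~Vasseur, Strong traces for solutions of multidimensional scalar
conservation laws, \emph{Arch. Ration. Mech. Anal.} 160 (2001), 181--193.

\end{thebibliography}

\end{document}
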